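# A sharp depolarization law for spin filtering in a disordered magnetized chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the spin content of the current transmitted through a disordered chain of magnetic atoms, for particles of arbitrary spin. Earlier numerical work found that spin filtering survives weak disorder. We prove that it survives potential disorder of any strength, even where the spin subbands overlap, whenever one spin projection has a strictly longest localization length. If the moments are tilted by at most $\delta$, in any pattern, the mean fraction of current in the unwanted projections of a long chain is at most $\delta^{p-o(1)}$. We express $p$ through generalized Lyapunov exponents and show that random tilts attain this bound. Overlap with a neighbouring subband always forces $p<2$, so the perturbative $\delta^2$ law fails. At weak disorder we obtain $p$ in closed form. For well-separated subbands we also give an explicit bound valid in every sample.

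## Introduction

A source of spin-polarized current is a basic element of a spintronic device, and a chain of aligned magnetic moments is one of the simplest. The exchange field splits the band of a spin-$S$ particle into $2S+1$ subbands, and the Fermi energy selects one of them. Pal, Römer and Chakrabarti developed this scheme for arbitrary $S$ [1], a setting relevant to cold atoms.

Real substrates are disordered. Benini, Mukherjee, Chakrabarti and Römer [2] introduced spin-resolved localization lengths and computed them for $S=1/2$ and $S=1$. They found that filtering is robust against weak disorder, and only partial where subbands overlap. Pal [3] later found numerically that a quasiperiodic filter tolerates random tilts of about ten degrees. Costa and Muniz [4] had observed that unequal localization lengths polarize the current when there are no spin flips. Mortensen and Egues [5] found numerically that strong spin flips randomize the polarization. The closest analytical work is that of Xie, Kravtsov and Müller [6], who solved a Fokker–Planck equation, including the transmission eigenvectors, for two inequivalent channels at weak disorder. We know of no earlier rigorous law for the polarization of a long chain with spin flips.

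The mechanism behind our result is familiar from random matrix products. Rare stretches reverse the order of two growth rates and produce a power law, whose exponent is the root of a moment equation. This idea is due to Kesten [7] and to Derrida and Hilhorst [8], whose prediction for positive $2\times2$ matrices was made rigorous in [9]. Our problem has no such positivity. It also involves arbitrarily many channels, which may share the same random potential.

In this paper we determine the exact exponent with which tilting the moments degrades the filter, for every spin and every strength of potential disorder. All results are proved in the Methods.

## Results

### Model

Let $N=2S+1$, and let $\sigma_x,\sigma_y,\sigma_z$ be the spin matrices divided by $S$. The Hamiltonian of [2], with unit hopping, acts on $\psi_n\in\mathbb C^N$ by

$$
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+V_n\psi_n,\qquad
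V_n=\epsilon_n-h_n\big[\cos\theta_n\,\sigma_z+\sin\theta_n(\cos\phi_n\,\sigma_x+\sin\phi_n\,\sigma_y)\big].
$$

We assume the following.

- The pairs $\xi_n=(\epsilon_n,h_n)$ are independent and identically distributed (i.i.d.).
- The matrix $\epsilon_n$ is either a scalar or diagonal with i.i.d. entries. Its entries have a bounded density of compact support, for example uniform on $[-W/2,W/2]$ with any $W>0$.
- The strength $h_n$ is independent of $\epsilon_n$. It is either a constant $h>0$ or has a bounded density of compact support in $(0,\infty)$.
- The *texture* $(\theta_n,\phi_n)$ is any sequence independent of $\xi$ with $|\theta_n|\le\delta$.

Textures thus include constant tilts, conical spirals and random tilts with arbitrary correlations. Disorder averages are written $\langle\cdot\rangle$.

A sample $[1,L]$ is joined to nonmagnetic leads with unit hopping and band centre at the energy $E$. Each lead contributes the self-energy $-i$. If $G$ is the resulting Green's function, the transmission matrix is $t=2G(L,1)$. An unpolarized beam leaves the sample in the spin state

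$$\rho=tt^\dagger/\operatorname{tr}tt^\dagger .$$

### The depolarization exponent

For $\theta_n\equiv0$ the chain is *collinear*. It splits into Anderson chains labelled by $m=-S,\dots,S$, with transfer matrices

$$
T_{n,m}=\begin{pmatrix}w_{n,m}&-1\\1&0\end{pmatrix},\qquad w_{n,m}=E-\epsilon_{n,m}+h_nm/S .
$$

Their Lyapunov exponents $\gamma_m$, the inverse localization lengths, are positive, and $L^{-1}\ln|t_{mm}|\to-\gamma_m$ almost surely [10]. Our one hypothesis on the energy is:

**(U)** The smallest $\gamma_m$ is attained at a single projection, labelled $m_*$ or simply $*$.

The *depolarization* $D_L=1-\rho_{**}$ is the fraction of transmitted current in the other projections.

Let $A_m(n)=\|T_{n,m}\cdots T_{1,m}x_m\|$, where the unit vectors $x_m$ are the stationary directions produced by the collinear half-chain $(-\infty,0]$. For $m\ne m_*$ put $d_m=|m-m_*|$ and

$$
\Phi_m(q)=\lim_{n\to\infty}\frac1n\ln\Big\langle\Big(\frac{A_*(n)}{A_m(n)}\Big)^{q}\Big\rangle,\qquad
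\beta_m=\sup\{q>0:\Phi_m(q)<0\}.
$$

We show below that the limit exists and that $0<\beta_m\le\infty$. The *depolarization exponent* is

$$
p=\min\Big\{2,\ \min_{m\neq m_*}d_m\beta_m\Big\}.\tag{1}
$$

Informally, reaching projection $m$ takes $d_m$ spin flips, with amplitude $\delta^{d_m}$. A stretch of substrate that raises this relative amplitude to order one has probability about $\delta^{d_m\beta_m}$.

### Disorder in the polar angle

**Theorem 1.** *Assume (U).*

*(a) For every $0<q<p$ there are $C,c>0$ such that, for all $L$, all $\delta$ and all textures,*

$$\langle D_L\rangle\le C\big(\delta^{q}+e^{-cL}\big).$$

*(b) Let $\theta_n=\delta\vartheta_n$, where the $\vartheta_n\in[-1,1]$ are i.i.d. with infinite support. Let the $\phi_n$ be i.i.d., possibly constant, and independent of $\vartheta$. Then*

$$\lim_{L\to\infty}\langle D_L\rangle=\delta^{\,p+o(1)}\qquad(\delta\to0).$$

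Part (a) extends the robustness observed in [2] to all spins and disorder strengths. Part (b) shows that its exponent cannot be improved, even for the uniform planar tilts considered there.

### Energy dependence

**Theorem 2.** *(a) Assume (U). If $|w_{n,m}|<2$ with positive probability for some $m=m_*\pm1$, then $p<2$.*

*(b) Let $h$ be constant, and let $\epsilon_n$ be $W$ times a fixed centred variable. Put $E_m=E+hm/S$, and let $e_1,e_2$ be the two smallest of the numbers $|E_m|$. Suppose that $0<e_1<\min(2,e_2)$ and that no $|E_m|$ equals $2$. Then (U) holds for small $W$, with $|E_*|=e_1$. If $e_2>2$, then $p=2$ for small $W$. If $e_2<2$, then*

$$
\lim_{W\to0}p=\frac{2(e_2^2-e_1^2)}{8-e_1^2-e_2^2}.\tag{2}
$$

The constants in Theorem 1 depend on the energy and the disorder. For well-separated subbands we have a bound that is uniform down to $W=0$ and needs no averaging. Let $\Pi$ project on a chosen spin projection, let $Q=1-\Pi$, and put $D_L=\operatorname{tr}Q\rho$.

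**Theorem 3.** *Suppose that at every site*

$$
\|\Pi(E-V_n)\Pi\|\le\omega,\qquad \|[Q(E-V_n)Q]^{-1}\|\le1/\Omega,\qquad\|QV_n\Pi\|\le b,
$$

*and that $\Gamma=(\Omega-\omega-2)/2>b$. If $\Gamma\le x<\Gamma+\sqrt{\Gamma^2-b^2}$, then*

$$\sqrt{D_L}\le b/x+Ce^{-cL},$$

*where $C,c>0$ depend only on $N,\omega,\Omega,b,x$.*

### The spin-1/2 case

In the overlap region $|E|+h<2$, with $|E|\ne0,h$, Eq. (2) becomes

$$\lim_{W\to0}p=\frac{4|E|h}{4-E^2-h^2}.$$

This expression rises from $0$ at the band crossing to $2$ at the edge of the overlap. For $h=1$ and $E=1/2$ it equals $8/11$.

For the gapped parameters $h=3$, $W=0.1$, $|\theta_n|\le1/8$ of [2], take $E=3$. Theorem 3 applies with $\omega=0.08$, $\Omega=5.92$, $b=0.375$ and $x=3.8$. Every sufficiently long sample therefore has $D_L<1\%$.

### The spin-1 case

At weak disorder, the projection $m=0$ is selected for $0<|E|<\min(2,h/2)$. If also $h-|E|<2$ and $h+|E|\neq2$, then

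$$\lim_{W\to0}p=\frac{2h(h-2|E|)}{8-E^2-(h-|E|)^2}.$$

For $h=3$ and $E=5/4$ this equals $8/9$.

## Discussion

Neither strong potential disorder nor subband overlap prevents nearly complete polarization. Overlap does change the sensitivity of the filter to tilts, because rare samples with depolarization of order one then control the mean. Filtering by localization also costs current. The length $L=O(\ln(1/\delta))$ needed in Theorem 1(a) reduces the typical transmission by a power of $\delta$.

We have determined the exponent but not the prefactor. Ties in (U), singular disorder distributions and large-angle spirals are outside our results. In Eq. (2) the limits are taken in the order $L\to\infty$, $\delta\to0$, $W\to0$.

## Methods

Constants $C,c>0$ may change between lines and never depend on $L$, $\delta$ or the texture. We may assume that $\delta$ is small. Until the proof of Theorem 1(b), the texture is fixed, and extended by $\theta_n=0$ where necessary.

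We use two classical results.

- **Remez inequality** [11]. On a fixed box, a nonzero polynomial $P$ of degree at most $K$ satisfies $\mathrm{Leb}\{|P|\le s\sup|P|\}\le Cs^{1/K}$.
- **Krein–Rutman theorem** [12]. A compact positive operator on the continuous functions on a compact space, with spectral radius $\lambda>0$, has a nonnegative eigenfunction with eigenvalue $\lambda$.

### Scattering matrices

The right- and left-moving amplitudes on the bond $(j,j+1)$ are

$$\psi_j^+=\tfrac12(\psi_j+i\psi_{j+1}),\qquad\psi_j^-=\tfrac12(\psi_{j+1}+i\psi_j).$$

An interval $I=[a,b]$ has a unitary scattering matrix, defined by

$$\psi_b^+=t_I\psi_{a-1}^++r_I\psi_b^-,\qquad\psi_{a-1}^-=\tilde r_I\psi_{a-1}^++\tilde t_I\psi_b^- .$$

For one site, $t=\tilde t=2(E-V+2i)^{-1}$ and $r=\tilde r=i+t$. Appending an interval $J$ on the right of $I$ gives $t_{IJ}=\Theta_J(r_I)t_I$ and $r_{IJ}=F_J(r_I)$, where

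$$
\Theta_J(r)=t_J(1-r\tilde r_J)^{-1},\qquad F_J(r)=r_J+\Theta_J(r)\,r\,\tilde t_J.\tag{3}
$$

For fixed $|J|$, the matrix $t_J^{-1}$ is bounded, so $\|\tilde r_J\|\le1-c$. Hence the update of the *state* $X_I=(r_I,\rho_I)$ is Lipschitz in the state and the angles. We write $|X-X'|=\|r-r'\|+\|\rho-\rho'\|$.

Let $s_1\ge s_2$ be the largest singular values of $t_I$. Adding one site on the left multiplies $t_I$ on the right by a bounded matrix with bounded inverse, and changes $r_I$ by $O(s_1)$. Before and after, $\rho$ is within $Cs_2/s_1$ of the same rank-one projector. Therefore

$$|X_{[a-1,b]}-X_{[a,b]}|\le C(s_1+s_2/s_1).\tag{4}$$

### The collinear chain

A superscript $0$ denotes the collinear chain. Since $t^0$ decays exponentially, $r^0_{[a,n]}$ converges as $a\to-\infty$ to a diagonal unitary matrix $r_n^0$. Let $\nu$ be its law on the torus $\mathbb T$ of such matrices. The support $\mathcal S$ of $\nu$ is invariant under the collinear updates.

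For $r\in\mathbb T$ we have $\Theta^0_J(r)=\operatorname{diag}(a_m)$, where

$$a_m=t^0_{J,m}/(1-r_m\tilde r^0_{J,m}).$$

The ratio $r_m=\psi^+/\psi^-$ identifies the unit circle with the real directions of $(\psi_{j+1},\psi_j)$. For $J=[1,n]$, a solution with $\psi_0^+=r_m\psi_0^-$ satisfies $\psi_0^-=a_m\psi_n^-$. Thus $|a_m|=1/A_m(n)$ when $r=r_0^0$.

The derivative of $F_J^0$ at $r$ is $z_{mm'}\mapsto a_mz_{mm'}a_{m'}$. In particular $|a_m|^2$ is the Jacobian of a circle diffeomorphism. With normalized Lebesgue measure,

$$\int|a_m|^2\,dr_m=1.\tag{5}$$

**Lemma 1.**

*(i) For some $k_0$, the law of $F^0_{[1,k_0]}(r)$ has a density bounded uniformly in $r\in\mathbb T$. Hence $\nu$ has a bounded density.*

*(ii) For real $q_m$, the one-site operator $\mathcal Pv(r)=\langle\prod_m|a_m|^{q_m}\,v(F^0(r))\rangle$ on $C(\mathcal S)$ has a nonnegative eigenfunction for its spectral radius $\lambda>0$. Consequently*

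$$c\lambda^n\le\int\mathcal P^n1\,d\nu\le\sup_{\mathcal S}\mathcal P^n1=\lambda^ne^{o(n)}.$$

*(iii) For $0<q<2$ and $m\ne m'$, both $\langle|a_m|^q\rangle$ and $\langle|a_ma_{m'}|^q\rangle$ tend to zero as $|J|\to\infty$, uniformly on $\mathbb T$.*

*(iv) The limit $\Phi_m$ exists. Under (U), $\beta_m>0$, and $\Phi_m$ is negative on $(0,\beta_m)$ and positive on $(\beta_m,\infty)$.*

*Proof.* We first show that a long product of the tuples $T_n=(T_{n,m})_m$ has a continuous density on $\mathcal G=SL(2,\mathbb R)^N$. Smoothing by convolution in this way is a known idea; compare [13].

Fix a tuple $T$ with distinct $w_m$. Let $X_+$ and $X_-$ be the upper and lower elementary nilpotent matrices, repeated in all factors, and let $X_0=[X_+,X_-]$. Shifting all on-site energies by $s$ replaces $T$ with $T(s)=e^{-sX_+}T$. Let $\mathfrak a$ be the span of $\operatorname{Ad}(g)X_+$ over all finite products $g$ of the $T(s)$, including the empty product.

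The space $\mathfrak a$ is invariant under $\operatorname{Ad}T(s)^{\pm1}$, hence under $\operatorname{ad}X_+$ and its conjugates. So it is a Lie algebra. It contains

$$\operatorname{Ad}(T^{-1})X_+=-X_-,\qquad \operatorname{Ad}(T)X_+=(w_m^2X_+-w_mX_0-X_-)_m .$$

Separating the eigenspaces of $\operatorname{ad}X_0$ gives $(w_mX_0)_m\in\mathfrak a$. Commutators then give $(w_m^jX_\pm)_m$ for every $j$. By the Vandermonde determinant, $\mathfrak a$ is the whole Lie algebra of $\mathcal G$.

For a word $g=T(s_k)\cdots T(s_1)$, let $\mathfrak v_g$ be the span of the vectors $(\partial_{s_j}g)g^{-1}$. Then $\mathfrak v_{gg'}=\mathfrak v_g+\operatorname{Ad}(g)\mathfrak v_{g'}$. If $\dim\mathfrak v_g$ is maximal, it follows that $\mathfrak v_g\supset\operatorname{Ad}(g)\mathfrak a$. So the polynomial map $(\xi_1,\dots,\xi_k)\mapsto T_k\cdots T_1$ has a maximal Jacobian minor that is not identically zero.

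The set where this minor has size about $2^{-j}$ has probability at most $C2^{-cj}$, by the Remez inequality. Its image has density at most $C2^j$, by the area formula and Bézout's theorem. Summing over $j$ shows that the product has a density in $L^{1+\eta}$ for some $\eta>0$. By Young's inequality a convolution power lies in $L^2$, and the square of that power is continuous. Call this continuous, compactly supported density $\mu$, and the corresponding length $k_0$.

Fix $r_\circ\in\mathbb T$ and write $r=O r_\circ$ with $O\in SO(2)^N$. Starting from $r$ with density $\mu(g)$ is equivalent to starting from $r_\circ$ with density $\mu(gO^{-1})$. These densities are dominated by one bounded, compactly supported, rotation-invariant function, which proves (i). They are also uniformly continuous in $O$, so $\mathcal P^{k_0}$ is compact. If $v_0$ is its Krein–Rutman eigenfunction, then $\sum_{j<k_0}\lambda^{-j}\mathcal P^jv_0$ is the eigenfunction required in (ii).

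By (i), it suffices to prove (iii) with $r$ averaged over Lebesgue measure. Then $a_m$ and $a_ma_{m'}$ have second moment one by (5). They tend to zero in probability because $t^0_J\to0$. Uniform integrability gives (iii).

The existence of $\Phi_m$ follows from (ii). Since $\int|\ln|1-r\tilde r||\,dr\le C$, part (i) gives $\langle\ln|a_m|\rangle=-\gamma_m|J|+o(|J|)$ uniformly in $r$. Under (U), some fixed length therefore has $\langle\ln|a_m/a_*|\rangle\le-1$ for all $r$. At that length $\sup_r\langle|a_m/a_*|^q\rangle<1$ for small $q>0$. The rest of (iv) follows because $\Phi_m$ is finite and convex, with $\Phi_m(0)=0$. ∎

### Locality of the outgoing state

The outgoing state depends mainly on the sites near the exit, uniformly in the texture. The proof combines concentration with induction on the length, in the spirit of [14].

**Lemma 2.** *Assume (U). If $I'\subset I$ have the same right endpoint, then $\langle|X_I-X_{I'}|\rangle\le Ce^{-c|I'|}$. The half-line state $X_n=\lim_{a\to-\infty}X_{[a,n]}$ exists almost surely, and its spin part $\rho_n$ is pure.*

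*Proof.* For $j=1,2$ let $g_j(I)=\langle\ln\|\wedge^jt_I\|_2\rangle$, with the Hilbert–Schmidt norm.

*Concentration.* As a function of one $\xi_n$, the quantity $\|\wedge^jt_I\|_2^2$ is a ratio of polynomials of bounded degree, by Cramer's rule. By the Remez inequality, its logarithm minus its $\xi_n$-average has a uniformly bounded exponential moment. By Jensen's inequality, so do the martingale differences obtained by revealing the sites in turn. The exponential Chebyshev inequality then gives, for each $s>0$,

$$\mathbb P\big(|\ln\|\wedge^jt_I\|_2-g_j(I)|>s|I|\big)\le2e^{-c(s)|I|}.\tag{6}$$

*Upper bounds.* Let $I$ end at $b$. Put $B=\begin{pmatrix}i&1\\1&i\end{pmatrix}$ on the sites $b,b+1$, and let $G$ be the Green's function of $IJ$. The resolvent identity and (3) give

$$(1-r_I\tilde r_J)^{-1}=\tfrac12[B+BGB]_{b+1,b}.$$

Under a common shift $s$ of the two on-site energies, the restriction of $G$ to these sites is $(Z-s)^{-1}$ with $\operatorname{Im}Z\ge0$. In Schur triangular form, $|Z_{jl}|^2\le4|Z_{jj}-s||Z_{ll}-s|$ for $j<l$. Hence $\|(Z-s)^{-1}\|\le C/\min_j|Z_{jj}-s|$. Integrating the logarithm over $s$ yields

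$$g_j(IJ)\le g_j(I)+g_j(J)+C.$$

Let $\gamma'$ be the second smallest exponent and let $\eta=\frac14\min(\gamma_*,\gamma'-\gamma_*)$. Cut $I$ into blocks of a large fixed length, and compare each block with the collinear one. For small $\delta$ we obtain

$$g_1(I)\le-(\gamma_*-\eta)|I|+C,\qquad g_2(I)\le-(\gamma_*+\gamma'-\eta)|I|+C.\tag{7}$$

*Lower bound.* We claim that

$$g_1(I)\ge-(\gamma_*+\eta)|I|-C_1,\tag{8}$$

where $C_1$ is chosen so that the collinear chain satisfies (8) with $C_1-1$ in its place. We have $s_2/s_1\le N\|\wedge^2t_I\|_2/\|t_I\|_2^2$. So (6) and (7) show that every interval satisfying (8) also satisfies

$$\langle s_1+s_2/s_1\rangle\le Ce^{-c|I|}.\tag{9}$$

For any fixed $n_0$ and small $\delta$, (8) holds up to length $n_0$ by continuity. Suppose that it holds up to length $n\ge n_0$, and let $|I|=n$. Appending a site changes $g_1(I)$ by

$$\tfrac12\big\langle\ln\operatorname{tr}\Theta(r_I)\rho_I\Theta(r_I)^\dagger\big\rangle,$$

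which is the average of a Lipschitz function of $X_I$. By (4) and (9), replacing $I$ with its last $n_0$ sites costs at most $Ce^{-cn_0}$. Setting the angles to zero then costs at most $C(n_0)\delta$. By (4) and (9) for the collinear chain, the result is within $Ce^{-cn_0}$ of its limit $-\gamma_*$.

Choose $n_0$ large and then $\delta$ small, so that these errors total less than $\eta$. Then (8) holds at length $n+1$, and so at all lengths. The lemma follows from (9) and summation of (4). ∎

Under (U), $X_n^0=(r_n^0,\Pi_*)$, where $\Pi_*$ projects on $m_*$. Put $\Delta_n=|X_n-X_n^0|$. On a window of length $l$, the tilted and collinear states differ by at most $e^{Cl}\delta$. Taking $l$ to be a small multiple of $\ln(1/\delta)$ in Lemma 2 gives

$$\langle\Delta_n\rangle\le C\delta^{c}.\tag{10}$$

### Counting spin flips

Write $\rho_n=\chi\chi^\dagger$. Near $X_n^0$ we use the following coordinates.

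| Coordinate $z_\alpha$ | Degree $d_\alpha$ | Multiplier $\mu_\alpha$ |
|---|---|---|
| $r_{mm'}$, $m\ne m'$ | $\lvert m-m'\rvert$ | $a_ma_{m'}$ |
| $r_{mm}-r^0_m$ | $2$ | $a_m^2$ |
| $y_m=\chi_m/\chi_*$ | $d_m$ | $a_m/a_*$ |

List the reflection coordinates by increasing degree, followed by the $y_m$ by increasing degree.

**Lemma 3.** *Let $0<q<p$. There are a block length $k$ and weights $b_\alpha>0$ such that $f=\min\{1,\sum_\alpha b_\alpha|z_\alpha|^{q/d_\alpha}\}$ satisfies*

$$\langle f_{n+k}\mid\xi_j,\ j\le n\rangle\le\tfrac12f_n+C\delta^q\qquad\text{when }f_n<1.\tag{11}$$

*Here $f=1$ if $\chi_*=0$. If the $y_m$ are omitted, the same holds for every $q<2$.*

*Proof.* By Lemma 1, we can choose $k$ so that $\langle|\mu_\alpha|^{q/d_\alpha}\rangle\le1/8$ for all $\alpha$, uniformly on $\mathcal S$.

The updated coordinates $z_\alpha'$ are analytic near zero in the old coordinates and the angles $\theta_j$ of the block, with uniform bounds. Give each $\theta_j$ degree one. In the expansion of (3), every factor changes the spin projection by at most its degree. A factor of degree one changes it by exactly one. Hence every monomial in $z_\alpha'$ has degree at least $d_\alpha$.

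At $\theta=0$ the linear part of $z'_\alpha$ is $\mu_\alpha z_\alpha$, except that $y_m'$ also contains a multiple of $r_{m*}$. All monomials of degree $d_\alpha$ other than $\mu_\alpha z_\alpha$ therefore involve only angles and earlier coordinates. Put $\zeta=\max_\alpha|z_\alpha|^{1/d_\alpha}$. Since $q/d_\alpha\le2$, for small $\zeta$ we get

$$
|z_\alpha'|^{q/d_\alpha}\le2|\mu_\alpha z_\alpha|^{q/d_\alpha}
+C\Big(\sum_{\alpha'<\alpha}|z_{\alpha'}|^{q/d_{\alpha'}}+\delta^q+\zeta^{q+q/d_\alpha}\Big).
$$

Choose weights with $C\sum_{\alpha>\alpha'}b_\alpha\le b_{\alpha'}/8$. Then multiply all weights by a large common factor. On $\{f<1\}$, this makes $\zeta$ so small that the expansion applies and its last terms contribute at most $f/8$. Averaging gives (11), since $\frac14+\frac18+\frac18=\frac12$.

The reflection coordinates evolve independently of the $y_m$, and their multipliers require only $q<2$. This proves the last assertion. ∎

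### Proof of Theorem 1(a)

Let $\ell=O(\ln(1/\delta))$ be a multiple of $k$, large enough that $2^{-\ell/k}\le\delta^2$ and the error in Lemma 2 at length $\ell$ is at most $\delta^3$. Choose $\eta_1>0$ so that $\Delta_n<\eta_1$ implies $f_n<1$. Let $\Delta_n^\ell$ be the analogue of $\Delta_n$ computed from the last $\ell$ sites only.

Consider the intervals $J_i=[-2i\ell,-(2i-1)\ell]$ for $1\le i\le M$. The events $\{\max_{J_i}\Delta_n^\ell\ge\eta_1/2\}$ are independent. By (10), each has probability at most $C\ell\delta^c$. For a large fixed $M$, they all occur with probability at most $C\delta^2$. By Lemma 2, outside an event of probability $C\delta^2$, at least one of the events

$$\mathcal E_i=\{f_n<1\text{ throughout }J_i\}$$

therefore occurs.

Iterating (11) across $J_i$ bounds the mean of $f\,1_{\mathcal E_i}$ at the right end of $J_i$ by $2^{-\ell/k}+C\delta^q$. Each later block raises the conditional mean of $f$ by at most $C\delta^q$. This follows from (11) if $f<1$ and is trivial if $f=1$. Summing over $i$ gives

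$$\langle f_0\rangle\le C\delta^q\ln(1/\delta).$$

The logarithm is absorbed by decreasing $q$. Since $1-\rho_{**}\le Cf$, Lemma 2 completes the proof. ∎

The same argument without the $y_m$ gives, for every $\eta>0$ and $q'<2$,

$$\mathbb P(\|r_n-r_n^0\|>\eta)\le C(\eta,q')\,\delta^{q'}.\tag{12}$$

### Proof of Theorem 1(b)

The limit in $L$ exists by Lemma 2 and stationarity, so only the lower bound remains. Fix a small $\eta>0$.

- If $p<2$, choose $m$ with $d\beta_m=p$, where $d=d_m$. Choose $q>\beta_m$ with $(d+\eta)q<2$, and put $R=\delta^{-d-\eta}$.
- If $p=2$, choose $m$ with $d=d_m=1$, and put $R=q=1$.

**Step 1: an amplifying stretch.** Suppose $p<2$, and let $Z_n=|a_m/a_*|$ over $n$ sites. Lemma 1 gives $v\ge0$ and $\lambda=e^{\Phi_m(q)}>1$ such that $\lambda^{-n}Z_n^qv(r_n^0)$ is a martingale. Stop it when $Z_n$ first reaches $R$, or at time $n_1$. One-site multipliers are bounded, so

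$$v(r)\le CR^q\Big[\mathbb P_r\Big(\max_{n\le n_1}Z_n\ge R\Big)+\lambda^{-n_1}\Big].$$

The set $\mathcal U=\{v>\frac12\max v\}$ has positive $\nu$-measure. From any $r\in\mathcal U$, the process $Z_n$ thus reaches $R$ within $C\ln R$ sites with probability at least $cR^{-q}$. For $p=2$ this is trivially true, with $\mathcal U=\mathcal S$ and a stretch of length zero.

**Step 2: the choice of substrate.** Let a hat denote the chain in which $\theta_j$ is set to zero for $j\le0$. Then $\hat X_0=X_0^0$. With $\ell$ as above, Lemma 2 gives

$$\langle|\hat X_j-X_j|\rangle\le C\delta^3\qquad(j\ge\ell).\tag{13}$$

Let $\eta_0>0$ be a small constant, chosen below. Impose three conditions on $(\xi_j,\phi_j)_{j\le\ell}$:

1. $r_\ell^0\in\mathcal U$.
2. In every collinear channel, the Dirichlet determinants $\det(E-H)$ of all subintervals of $[\ell-2d,\ell]$ have modulus at least $c_0$.
3. The conditional probability over $\vartheta$ that $\max_{0\le j\le\ell}\hat\Delta_j>\eta_0$ is at most $\delta^{c'}$.

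The determinants are nonzero polynomials, so condition 2 has probability close to one for small $c_0$. By (10), condition 3 has probability tending to one for small $c'>0$. The three conditions therefore hold together with probability at least $c$.

By Step 1, with probability at least $cR^{-q}$ there is in addition an $n\in[\ell,C\ln(1/\delta)]$ such that $|a_m/a_*|\ge R$ over $(\ell,n]$. Fix such $\xi$, $\phi$ and $n$. Only $\vartheta$ remains random.

**Step 3: one large Taylor coefficient.** Put $\Theta=\Theta_{[1,n]}(r_0^0)$. The spinor $\hat\chi_n$ is proportional to the column $*$ of $\Theta$. Let $m_0=m_*,m_1,\dots,m_d=m$ be the consecutive projections from $m_*$ to $m$.

The Taylor series of $\Theta_{m*}$ in the angles starts at degree $d$. In the Born series, the coefficient of $\theta_j^d$ is the single term

$$G_m(n,j)\prod_{i=1}^{d-1}G_{m_i}(j,j)\;\psi_*(j),\tag{14}$$

multiplied by spin-flip matrix elements whose moduli are bounded below. Here $G_{m_i}$ is the collinear Green's function with boundary conditions $\psi_0^+=r_0^0\psi_0^-$ and $\psi_n^-=0$. The wave $\psi_*$ is the collinear solution with $\psi_0^+-r_0^0\psi_0^-=1$ and $\psi_n^-=0$.

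In each channel let $u^{\rm L}$ and $u^{\rm R}$ be the solutions satisfying the left and right boundary conditions. Normalize their data at $(\ell,\ell+1)$ to unit norm. For $j'\geq j$, the value $G(j',j)$ is $u^{\rm R}(j')u^{\rm L}(j)$ divided by the Wronskian. Also $\psi_*\propto u_*^{\rm R}$. Thus (14) involves $2d$ solutions evaluated at $j$.

For $j<j'$, the coefficient of $u(j+1)$ in the expression for $u(j')$ is the Dirichlet determinant between the two sites. By condition 2, each solution therefore has modulus below a suitable constant on at most one site of $[\ell-2d,\ell]$. We can choose $j$ in this interval where all $2d$ solutions have modulus at least $c$.

At this site $|G_{m_i}(j,j)|\ge c$, since the Wronskian is bounded. Evaluating the Wronskian at the exit gives $|G_m(n,j)|\ge c|a_m((\ell,n])|$. The identity $\psi_\ell^+-r_\ell^0\psi_\ell^-=a_*([1,\ell])$ gives $|\psi_*(j)|\ge c|a_*([1,\ell])|$. Hence the coefficient of $\theta_j^d$ has modulus at least $cR|\Theta^0_{**}|$.

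**Step 4: excluding cancellation.** The matrix $\Theta^{-1}$ is linear in the backward transfer matrix. Its cofactor $\mathcal N=\Theta_{m*}/\det\Theta$ is therefore entire in the angles, and bounded by $e^{Cn}$ for complex $|\theta_j|\le1$. By Step 3, $\mathcal N$ has a coefficient of degree $d$ and modulus at least $c\,\Xi$, where

$$\Xi=R|\Theta^0_{**}|/|\det\Theta^0|\ge e^{-Cn}.$$

Since $n=O(\ln(1/\delta))$, Cauchy's estimate gives a fixed $K$ such that $\mathcal N(\delta\vartheta)$ differs by at most $\delta^{d+1}\Xi$ from its Taylor polynomial $P(\vartheta)$ of degree $K$.

Expand $P$ in products of the orthonormal polynomials of $\vartheta_j$. These exist in every degree because the support is infinite. There are at most $(n+1)^K$ products, each bounded and with bounded coefficients. So both $\|P\|_\infty$ and the largest coefficient of $P$ are at most $Cn^{K/2}\|P\|_{L^2}$. It follows that $|P|\ge\frac12\|P\|_{L^2}$ with probability at least $cn^{-K}$. On that event,

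$$|\mathcal N|\ge cn^{-K/2}\delta^d\,\Xi.\tag{15}$$

By condition 3 we may also require $\hat\Delta_j\le\eta_0$ for $0\le j\le\ell$, keeping probability at least $cn^{-K}$.

**Step 5: conclusion.** Suppose that $\hat\Delta_j\le\eta_0$ for all $0\le j\le n$. Both $\det\Theta$ and $\Theta_{**}$ are products of one-site factors determined by the states $\hat X_j$. Their moduli are then within a factor $e^{C(\eta_0+\delta)n}$ of the collinear values. For small enough $\eta_0$, Eq. (15) gives

$$|\hat y_m(n)|=|\mathcal N\det\Theta/\Theta_{**}|\ge\delta^{d+\eta/2}R.\tag{16}$$

If $p=2$, then $n=\ell$ and the supposition holds. By (13) and (16), the mean depolarization is at least $\delta^{2+\eta+o(1)}$.

If $p<2$, the right side of (16) is $\delta^{-\eta/2}$, which contradicts $\hat\Delta_n\le\eta_0$. So $\hat\Delta_j>\eta_0$ for some $j\in(\ell,n]$. A union bound, stationarity and (13) give

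$$\mathbb P(\Delta_0>\eta_0/2)\ge\delta^{(d+\eta)q+o(1)}.$$

By (12), the contribution of $\|r-r^0\|>\eta_0/4$ is negligible. For a pure state, $1-\rho_{**}=\|\rho-\Pi_*\|^2$. The mean depolarization is therefore at least $\delta^{(d+\eta)q+o(1)}$.

Letting $\eta\downarrow0$, and $q\downarrow\beta_m$ when $p<2$, completes the proof. ∎

### Proof of Theorem 2

(a) The support of $w_{n,m}$ contains a value $2\cos k$ with $k/\pi$ irrational. The projection of $\mathcal S$ on the $m$-th circle is closed and invariant under the corresponding elliptic matrix, so it is the whole circle. By (5), $\sup_{\mathcal S}\langle|a_m|^2\rangle\ge1$ at every length $n$. Lemma 1(ii) then gives $\langle|a_m|^2\rangle\ge c$ when $r$ has law $\nu$.

The bounded density of $\nu$ and (5) also give

$$\big\langle|a_m|^2\,1_{\{|a_*|>e^{-\gamma_*n/2}\}}\big\rangle\le C\big\langle\mathrm{Leb}\{r_*:|a_*|>e^{-\gamma_*n/2}\}\big\rangle\to0 .$$

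Hence $\langle|a_m/a_*|^2\rangle\ge ce^{\gamma_*n}$ for large $n$. Thus $\Phi_m(2)>0$ and $p\le\beta_m<2$.

(b) Let $*$ denote the projection with $|E_*|=e_1$. For $|E_m|<2$ write $E_m=2\cos k_m$. We use the standard Prüfer variables [15], the modulus and phase $\tau_m$ of $e^{ik_m}\psi_n-\psi_{n-1}$. Put $s=-\epsilon_{n,m}/\sin k_m$. One step advances the phase by $k_m+O(W)$ and changes the logarithm of the modulus by

$$\tfrac12\ln(1+s\sin2\tau_m+s^2\sin^2\tau_m)=\tfrac s2\sin2\tau_m+s^2\big(\tfrac12\sin^2\tau_m-\tfrac14\sin^22\tau_m\big)+O(W^3).$$

In these equivalent norms, the mean one-step factor of $(A_*/A_m)^q$ is $1+W^2Y(\tau_*,\tau_m)+O(W^3)$. Here $Y$ is a trigonometric polynomial whose constant term $\bar Y$ satisfies

$$W^2\bar Y=q(\bar\gamma_*-\bar\gamma_m)+\tfrac12q^2(\bar\gamma_*+\bar\gamma_m),\qquad\bar\gamma_m=\frac{\langle\epsilon_{n,m}^2\rangle}{2(4-E_m^2)}.$$

The other modes of $Y$ are $2\tau_*$, $4\tau_*$, $2\tau_m$, $4\tau_m$ and $2\tau_*\pm2\tau_m$. None is invariant under the rotation by $k=(k_*,k_m)$, because $0<|E_*|<|E_m|<2$. So there is a trigonometric polynomial $U$ with $U(\tau+k)-U(\tau)=\bar Y-Y(\tau)$.

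The weighted one-step operator multiplies the positive function $1+W^2U$ by $1+W^2\bar Y+O(W^3)$, uniformly in $\tau$. Iteration gives $\Phi_m(q)=W^2\bar Y+O(W^3)$. By convexity,

$$\beta_m\to2\,\frac{\bar\gamma_m-\bar\gamma_*}{\bar\gamma_m+\bar\gamma_*}=\frac{2(E_m^2-e_1^2)}{8-e_1^2-E_m^2}.\tag{17}$$

For $|E_m|>2$, the cone $|\psi_n|\ge|\psi_{n-1}|$ is invariant and contains the stationary direction. So $A_m(n)\ge c(|E_m|-1-CW)^n$, whereas $A_*(n)\le Ce^{CWn}$. Hence $\beta_m=\infty$ for small $W$.

In both cases $\Phi_m(q)<0$ for some $q>0$. Jensen's inequality gives $q(\gamma_*-\gamma_m)\le\Phi_m(q)$, which proves (U). Finally, (17) is less than $2$ and increases with $E_m^2$, and $e_2$ is attained at a neighbour of $m_*$. Eq. (1) now gives the result. ∎

### Proof of Theorem 3

This is a weighted form of the usual invariant-cone argument. Let $\psi$ be the scattering state with incoming unit spinor $s$, so that $\psi_L=ts$. For $0\le j<L$ put $u_j=\|\Pi\psi_{L-j}\|$ and $v_j=\|Q\psi_{L-j}\|$. Let

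$$\kappa=\Omega-1-x>1,\qquad U=\max_j\kappa^{-j}u_j,\qquad Y=\max_j\kappa^{-j}v_j .$$

The $Q$-component of the Schrödinger equation, including the self-energies, gives

$$xY\le bU+2\kappa^{1-L}\|Qs\|.$$

The $\Pi$-component gives $u_{j+1}\le\kappa^j[(\omega+1)U+bY]$. So either $U=u_0$ or $(2\Gamma-x)U\le bY$. Since $x(2\Gamma-x)>b^2$, both alternatives imply

$$Y\le(b/x)u_0+C\kappa^{-L}\|Qs\|.$$

Summing over a basis of incoming spinors gives

$$\|Qt\|_2\le(b/x)\|\Pi t\|_2+C\kappa^{-L}.\tag{18}$$

If $Qs=0$, the second alternative would force $\psi=0$, so $U=u_0$. The equation at the entrance then gives $u_0\ge c\kappa^{-L}$. Apply this with a slightly larger admissible $x$. We obtain $\|\Pi t\|_2\ge c\,(\kappa')^{-L}$ with $\kappa'<\kappa$. Dividing (18) by $\|t\|_2$ proves the theorem. ∎
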